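\documentclass[aps,amsmath,nofootinbib,tightenlines,twocolumn]{revtex4}
\usepackage{bm}

\def\msb{{\overline{\rm MS}}}
\def\lqcd{\Lambda_{\text{QCD}}}
\def\mkin{m_b^{\rm kin}}
\def\mc{\overline m_c}
\def\mcmc{\overline m_c(\overline m_c)}
\def\GeV{\,\text{GeV}}
\def\MeV{\,\text{MeV}}
\def\nn{\nonumber \\ }

\begin{document}

\title{Charm Quark Mass to Better than One Percent from Inclusive
Semileptonic B Decays and $m_b/m_c$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Inclusive $B\to X_c\ell\bar\nu$ moments and the lattice ratio $m_b/m_c$ give
$\mc(3\GeV)=988\pm6$~MeV and $\mcmc=1274\pm6\pm9$~MeV, where the last error is
due to $\alpha_s$. The error on $\mcmc$ is five times smaller than in earlier
determinations from $B$ decays, although the precision of the best lattice
result is not reached. We also extend the kinetic mass relation used in the
analysis to four loops, up to two constants which we estimate. Six of its nine
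color structures are obtained exactly.
\end{abstract}
\maketitle

\section{Introduction}

The charm quark mass enters predictions for rare $K$ and $B$ decays, the
extraction of $V_{cb}$, and the rate for $H\to c\bar c$. The most precise
lattice value is $\mc(3\GeV)=981.3\pm3.4$~MeV~\cite{HPQCD25}, and the $e^+e^-$
sum rule analysis of Ref.~\cite{Chetyrkin17} gives $993\pm8$~MeV. Both rest on
quarkonium correlators. Inclusive $B$ decays provide a determination with very
different systematics. Hoang and Manohar~\cite{HM} obtained
\begin{equation}
\mcmc=1224\pm17\pm54\MeV
\label{old}
\end{equation}
from the global fit of Ref.~\cite{Bauer}. Fits in the kinetic scheme gave
$1240\pm70$~MeV~\cite{BF} and $1215\pm62\pm50$~MeV~\cite{BaBar}. The theory of
the decay spectra has improved considerably since then. However, recent
fits~\cite{GS,BCG,FG,FMPV} take $m_c$ as an input, and we know of no
determination from $B$ decays that supersedes Eq.~(\ref{old}).

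The obstacle is that the spectra measure essentially one combination of masses,
$m_b-\kappa m_c$ with $\kappa\approx0.7$--$0.8$~\cite{Voloshin,GS}. If $m_b$ is
supplied separately, its error and that of the fit pass undiminished into $m_c$.
In this paper we supply instead the scale independent ratio
\begin{equation}
r=\frac{\overline m_b(\nu)}{\mc(\nu)}=4.578\pm0.008\,,
\label{ratio}
\end{equation}
computed in four-flavor lattice QCD~\cite{FNAL}. The measured combination is then
roughly $(r-\kappa)m_c$, and its errors are suppressed by more than a factor of
three. The overall size of the masses is fixed by the $B$ decay data, and no
lattice value of an individual quark mass is used. We also avoid the $1/m_c$
expansion of the $D$ meson mass on which Eq.~(\ref{old}) relies. The mass ratio
was used in a similar way in Ref.~\cite{HPQCD25}, to pass from a lattice value of
$m_b$ to $m_c$.

Two further steps are needed. The published fits contain lattice priors on both
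masses, which have to be removed. In addition, the fits use the kinetic bottom
mass~\cite{BSUV,CMU}. Its relation to the $\msb$ mass is known to three loops
with an error of $15$~MeV~\cite{FSS}, as large as the error of the fit itself,
and at four loops only the large-$\beta_0$ term has been computed. We show that
the four-loop coefficient is fixed by the small-angle cusp anomalous dimension
and a \emph{three}-loop constant, and we compute the abelian part of that
constant.

We do not refit the data. All numbers below follow by elementary arithmetic from
published results and the formul\ae\ given here.

\section{Perturbative Mass Relations}
\label{relations}

We write $a=\alpha_s/\pi$ and $t=T_Fn_l$, denote the renormalization scale by
$\nu$, and define
\begin{eqnarray}
\beta(a)&=&-\frac{da}{d\ln\nu^2}=\beta_0a^2+\beta_1a^3+\beta_2a^4+\ldots,\nn
\beta_0&=&\tfrac{11}{12}C_A-\tfrac13t\,,\nn
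\beta_1&=&\tfrac{17}{24}C_A^2-\tfrac5{12}C_At-\tfrac14C_Ft\,.
\end{eqnarray}
Unless stated otherwise, $a$ is the three-flavor coupling, for which
$\beta_{0,1,2}=9/4$, $4$, $10.060$.

\subsection{The pole mass}

The simulations behind Eq.~(\ref{ratio}) have no $b$ quarks in the sea. We
therefore use $M=\overline m_b(M)$, the $\msb$ mass of a valence $b$ quark in the
four-flavor theory. Its pole mass can be identified with the physical one, since
$b$ loops change the difference between meson and pole masses only by terms of
order $\alpha_s^2\lqcd^2/m_b$ and $\alpha_s\lqcd^3/m_b^2$. The four-loop
relation without $b$ loops is~\cite{Marquard,MSR}
\begin{eqnarray}
m_b^{\rm pole}&=&M+P(M)+\delta_c\,,\label{pole}\\
P(R)&=&R\,\big[\tfrac43a+10.2157a^2+114.514a^3+1698.4a^4\big],\nonumber
\end{eqnarray}
with $a=a(R)$. Here $\delta_c$ is the part of the charm loop that is not absorbed
by using the three-flavor coupling. At two loops,
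\begin{equation}
\delta_c=Ma^2\big[\tfrac43\Delta(z)-1.0414-\tfrac49\ln z\big]=-1.6\MeV,
\end{equation}
where $z=\mc/M=0.304$, and $\Delta(z)=0.324$ is the function of
Ref.~\cite{Gray}. At three loops $\delta_c$ is about $-2$~MeV~\cite{ACP}. We use
$\delta_c=-2\pm2$~MeV. The error is meant to cover the four-loop
term~\cite{FLSS}, which we do not include.

The series $P(R)$ contains the order $\lqcd$ renormalon~\cite{renormalon}. The
renormalon is independent of $R$, and so it drops out of~\cite{Revol,MSR}
\begin{eqnarray}
P(M)-P(R)&=&\int_R^M dR'\,\gamma\big(a(R')\big)\,,\label{Rev}\\
\gamma(a)&=&\tfrac43a+4.216a^2+11.91a^3-37.8a^4,\nonumber
\end{eqnarray}
where $\gamma=dP/dR$.

\subsection{The kinetic mass}

Let a heavy quark at rest suddenly acquire a small velocity $v$, and let
$W(\omega)$ be the distribution of the energy radiated. For $m_b\to\infty$ and
$\omega>0$ the normalized distribution is
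\begin{equation}
W=\frac{2C_F}{3}\,\frac{v^2}{\omega}\,w(\omega)+{\cal O}(v^4),\quad
w=\sum_{n\ge1}w_n\,a(2\omega)^n,
\label{wdef}
\end{equation}
with $w_1=1$. The kinetic mass with cutoff $\mu$ is defined by~\cite{BSUV,CMU}
\begin{eqnarray}
m_b^{\rm pole}&=&\mkin+T\,,\nn
T&=&C_F\int_0^\mu d\omega\,\Big(\frac43+\frac{\omega}{\mkin}\Big)\,w(\omega)\,.
\label{kin}
\end{eqnarray}
The charm quark decouples from $T$~\cite{FSS}. Differentiating the
two-loop~\cite{CMU} and three-loop~\cite{FSS} results with respect to $\mu$ gives
\begin{eqnarray}
w_2&=&\big(\tfrac{149}{36}-\tfrac{\pi^2}{6}\big)C_A-\tfrac{10}9t\,,\nn
w_3&=&\big(\tfrac{70435}{2592}-\tfrac{379\pi^2}{216}-\tfrac{57\zeta_3}{8}
      +\tfrac{\pi^4}{24}\big)C_A^2\nn
&&+\big(-\tfrac{9529}{648}+\tfrac{20\pi^2}{27}+\tfrac{3\zeta_3}{2}\big)C_At\nn
&&+\big(\zeta_3-\tfrac{25}{16}\big)C_Ft
  +\big(\tfrac{131}{81}-\tfrac{2\pi^2}{27}\big)t^2,
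\label{w23}
\end{eqnarray}
so that $w_2=5.8152$ and $w_3=24.267$ for $n_l=3$.

To reach $w_4$, consider the soft function
\begin{equation}
S(\Omega)=\sum_X\big|\langle Q_{u'}X|\,\bar h_{u'}h_u\,|Q_u\rangle\big|^2\,
\theta(\Omega-E_X)\,,
\end{equation}
where the four-velocities $u$ and $u'$ have relative velocity $v$, and the HQET
current is renormalized in the $\msb$ scheme. $S$ is infrared finite, equals one
at $v=0$, and contains no scales other than $\Omega$ and $\nu$. Hence
\begin{equation}
S=1+\tfrac23C_Fv^2\,\sigma\big(a(\nu),\ell\big)+{\cal O}(v^4),\quad
\ell=\ln\frac{2\Omega}{\nu}.
\end{equation}
At this order in $v$, the energy $E_X$ can be measured in either rest frame. The
QCD matching coefficient cancels in the normalized distribution, so
Eq.~(\ref{wdef}) gives $w(\Omega)=\partial\sigma/\partial\ell$.

The current is renormalized by the cusp anomalous dimension~\cite{KR},
\begin{equation}
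\frac{d\ln S}{d\ln\nu}=-2\Gamma_{\rm cusp},\quad
\Gamma_{\rm cusp}=\frac{C_F}{3}v^2B(a)+{\cal O}(v^4).
\label{cusp}
\end{equation}
The series $B=a+\sum_{n\ge2}B_na^n$ is known to four loops~\cite{GHKM,GLP}:
\begin{eqnarray}
B_2&=&\big(\tfrac{47}{18}-\tfrac{\pi^2}6\big)C_A-\tfrac59t\,,\nn
B_3&=&\big(\tfrac{473}{96}-\tfrac{85\pi^2}{108}+\tfrac{5\zeta_3}{24}
      +\tfrac{\pi^4}{24}\big)C_A^2\nn
&&+\big(-\tfrac{389}{216}+\tfrac{5\pi^2}{27}-\tfrac{7\zeta_3}6\big)C_At\nn
&&+\big(\zeta_3-\tfrac{55}{48}\big)C_Ft-\tfrac1{27}t^2,\nn
B_4&=&\big(\tfrac{299}{648}+\tfrac{\pi^4}{180}-\tfrac{10\zeta_3}9\big)C_Ft^2\nn
&&+\big(\tfrac{2\zeta_3}{27}-\tfrac1{81}\big)t^3+\ldots
\label{Bn}
\end{eqnarray}
The complete $B_4$ is $-3/(256C_F)$ times the four-loop coefficient in Eq.~(4.6)
of Ref.~\cite{GLP}. It has nine color structures, and equals $20.39$ for $n_l=3$.

At order $v^2$, Eq.~(\ref{cusp}) reads
$\partial_\ell\sigma+2\beta\,\partial_a\sigma=B$. Setting $\ell=0$ and writing
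$\sigma(a,0)=-\frac12\sum_ns_na^n$ gives, to all orders,
\begin{equation}
w=B(a)+\beta(a)\sum_{n\ge1}n\,s_n\,a^{n-1},\qquad a=a(2\omega).
\label{master}
\end{equation}
In particular,
\begin{subequations}
\begin{eqnarray}
w_2&=&B_2+\beta_0s_1\,,\label{m2}\\
w_3&=&B_3+\beta_1s_1+2\beta_0s_2\,,\label{m3}\\
w_4&=&B_4+\beta_2s_1+2\beta_1s_2+3\beta_0s_3\,.\label{m4}
\end{eqnarray}
\end{subequations}
Thus, given $B$, the $n$-loop kinetic mass requires the soft function only at
$n-1$ loops. The evolution equation for $S$ is standard (see, e.g.,
Ref.~\cite{vMSZ}). The connection between the $\beta_0$-independent part of $w_2$
and $\Gamma_{\rm cusp}$ goes back to Ref.~\cite{CMU}, and $w=B$ is known to hold
in conformal theories~\cite{CHMS}. A relation of the same type holds for the
static potential~\cite{GHKM}. To our knowledge, the consequences for the kinetic
mass beyond two loops have not been worked out before.

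{\bf One loop:} In $d=4-2\varepsilon$ dimensions, the angular average of the
squared dipole current is $(v^2/\omega^2)(d-2)/(d-1)$, and the virtual graphs are
scaleless. The phase space integral gives
\begin{eqnarray}
\sigma_{\rm bare}&=&a\,\frac{e^{\gamma_E\varepsilon}(1-\varepsilon)\,
\Gamma(\frac52)}{\Gamma(\frac52-\varepsilon)}
\int_0^\Omega\frac{d\omega}{\omega}\Big(\frac\nu\omega\Big)^{2\varepsilon}\nn
&=&a\Big[-\frac1{2\varepsilon}+\ell-\frac56+{\cal O}(\varepsilon)\Big].
\end{eqnarray}
Therefore $s_1=5/3$, and Eq.~(\ref{m2}) reproduces the known two-loop result.

{\bf Two loops:} At order $v^2$ the soft function is linear in its exponent, so
only the color factors allowed by non-abelian exponentiation~\cite{exp} occur.
These are $C_A$ and $t$ in $s_2$, and $C_A^2$, $C_At$, $C_Ft$ and $t^2$ in $s_3$.
Equations~(\ref{w23}) and (\ref{Bn}) give
\begin{eqnarray}
&&w_3-B_3-\tfrac53\beta_1=
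\big(\tfrac{13651}{648}-\tfrac{209\pi^2}{216}-\tfrac{22\zeta_3}3\big)C_A^2
\label{diff}\\
&&\quad+\big(-\tfrac{989}{81}+\tfrac{5\pi^2}9+\tfrac{8\zeta_3}3\big)C_At
+\big(\tfrac{134}{81}-\tfrac{2\pi^2}{27}\big)t^2.\nonumber
\end{eqnarray}
According to Eq.~(\ref{m3}), the $C_Ft$ term must cancel and the rest must be
divisible by $\beta_0$. Both conditions are satisfied, which provides two
independent checks of the three-loop calculation of Ref.~\cite{FSS}. Dividing by
$2\beta_0$,
\begin{equation}
s_2=\big(\tfrac{1241}{108}-\tfrac{19\pi^2}{36}-4\zeta_3\big)C_A
+\big(\tfrac{\pi^2}9-\tfrac{67}{27}\big)t\,,
\label{s2}
\end{equation}
which is $2.343$ for $n_l=3$.

{\bf Three loops:} The $t^3$ and $C_Ft^2$ terms of $w_4$ come from a single
dressed gluon, and can be found by the dispersive method~\cite{BBB}. The dressed
propagator is proportional to $a_V(Q)/Q^2$, where $a_V$ is the abelian part of
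the coupling in the static potential~\cite{SSS},
\begin{eqnarray}
a_V&=&a-\tfrac59t\,a^2
+\big[\tfrac{25}{81}t^2+\big(\zeta_3-\tfrac{55}{48}\big)C_Ft\big]a^3\\
&&+\big[-\tfrac{125}{729}t^3
+\big(\tfrac{7001}{2592}-\tfrac{13\zeta_3}6\big)C_Ft^2+\ldots\big]a^4,\nonumber
\end{eqnarray}
with $a=a(Q)$. The dipole current has components
$J^0=\bm k\cdot\bm v/\omega^2$ and $\bm J=\bm v/\omega$. Relative to a massless
gluon, one of mass $\lambda$ is therefore emitted with weight
$(1+y/2)\sqrt{1-y}$, where $y=\lambda^2/\omega^2\le1$. For $-1<p<0$,
\begin{equation}
\frac1{(Q^2)^{1+p}}=-\frac{\sin\pi p}{\pi}\int_0^\infty
\frac{d\lambda^2}{(\lambda^2)^{1+p}}\,\frac1{Q^2+\lambda^2}\,.
\end{equation}
A term $(Q^2)^{-p}$ in $a_V$ thus contributes $(4\omega^2)^{-p}H(p)$ to $w$, where
\begin{eqnarray}
H(p)&=&-4^p\,\frac{\sin\pi p}{\pi}\int_0^1\frac{dy}{y^{1+p}}
\Big(1+\frac y2\Big)\sqrt{1-y}\nn
&=&\frac{4^p\,(1-p)\,\Gamma(\frac52)}{\Gamma(1+p)\,\Gamma(\frac52-p)}\nn
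&=&1+\tfrac53p+\big(\tfrac{28}9-\tfrac{\pi^2}3\big)p^2\nn
&&+\big(\tfrac{164}{27}-\tfrac{5\pi^2}9-2\zeta_3\big)p^3+\ldots
\end{eqnarray}
Powers of $\ln Q^2$ are generated by derivatives at $p=0$. Hence $w=H(D)\,a_V$ at
$Q=2\omega$, with $D=-d/d\ln Q^2=\beta(a)\partial_a$. Setting $C_A=0$, and using
the term $\frac{11}{144}C_Ft^2$ in $\beta_2$, one recovers the abelian terms of
Eq.~(\ref{w23}) and finds
\begin{eqnarray}
w_4&=&\big(\tfrac{16841}{2592}-\tfrac{5\pi^2}{36}-\tfrac{23\zeta_3}6\big)C_Ft^2\nn
&&+\big(-\tfrac{2324}{729}+\tfrac{20\pi^2}{81}+\tfrac{4\zeta_3}9\big)t^3+\ldots
\end{eqnarray}
Solving Eq.~(\ref{m4}) for these two color structures gives
\begin{eqnarray}
s_3&=&x_1C_A^2+x_2C_At
+\big(\tfrac{2315}{729}-\tfrac{20\pi^2}{81}-\tfrac{10\zeta_3}{27}\big)t^2\nn
&&+\big(-\tfrac{4033}{864}+\tfrac{\pi^2}{12}+\tfrac{\pi^4}{180}
+\tfrac{49\zeta_3}{18}\big)C_Ft\,,
\label{s3}
\end{eqnarray}
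where $x_1$ and $x_2$ are pure numbers that we have not computed.

Equations~(\ref{m4}), (\ref{s2}) and (\ref{s3}) determine six of the nine color
structures of the four-loop kinetic mass exactly: $t^3$, $C_Ft^2$, $C_F^2t$,
$C_FC_At$ and the two quartic Casimir terms. The first of these is the known
large-$\beta_0$ term. The other three structures depend only on $x_{1,2}$. For
$n_l=3$,
\begin{equation}
w_4=20.39+16.77+18.75+6.75\,s_3=55.9+6.75\,s_3\,.
\label{w4}
\end{equation}

Up to this point nothing has been assumed about $s_3$. For the numerical
analysis we need an \emph{estimate}, and take
\begin{equation}
s_3=3.3\pm10\,.
\label{s3est}
\end{equation}
The central value continues $s_1=1.67$ and $s_2=2.34$ geometrically. The error is
the distance to the large-$\beta_0$ value $s_3=13.4$, obtained by putting
$t\to-3\beta_0$ in the $t^2$ term. One order lower, the same replacement gives
$9.3$ and overestimates $s_2$ by a factor of four.

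To integrate Eq.~(\ref{kin}), one expands $a(2\omega)$ in $a=a(2\mu)$ and
$L=\ln(\mu^2/\omega^2)$,
\begin{eqnarray}
a(2\omega)&=&a+\beta_0La^2+(\beta_0^2L^2+\beta_1L)a^3\nn
&&+\big(\beta_0^3L^3+\tfrac52\beta_0\beta_1L^2+\beta_2L\big)a^4.
\label{arun}
\end{eqnarray}
The average of $L^k$ is $2^kk!$ in the first term of $T$ and $k!$ in the second.
This gives
\begin{eqnarray}
T&=&\frac{16\mu}9\big[a+10.3152a^2+125.104a^3\nn
&&\hspace{2cm}+(1874.1+w_4)a^4\big]\nn
&&+\frac{2\mu^2}{3\mkin}\big[a+8.0652a^2+64.560a^3\nn
&&\hspace{2cm}+(510.4+w_4)a^4\big].
\label{T}
\end{eqnarray}
We use $\mu=1$~GeV, and set $\mkin=4.575$~GeV in the second term. Changing this
value by $20$~MeV changes $T$ by $0.2$~MeV.

\section{Determining $m_c$}

We start from the fit of Ref.~\cite{BCG} to the lepton energy and hadronic mass
moments, which includes the $\alpha_s^2$, $\alpha_s\lqcd^2/m_b^2$ and
$\lqcd^3/m_b^3$ corrections and their theory errors. In this section masses are
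in MeV unless units are shown, and $m\equiv\mc(2\GeV)$. The fit gives
\begin{equation}
\mkin=4573\pm12,\qquad m=1092\pm8,
\end{equation}
with correlation $0.307$. It includes the priors $\mkin=4565\pm19$ and
$m=1093\pm8$, so its value of $m$ does little more than return the input.

In the Gaussian approximation the priors can be divided out. After the HQET
parameters are integrated over, the posterior is the product of the likelihood
and the two priors. Consider it as a function of $\mkin$ \emph{at fixed} $m$. The
charm prior is then a constant and drops out. The conditional distribution has
mean $4573+0.4605\,(m-1092)$ and variance $12^2(1-0.307^2)=130.4$. Dividing by
the bottom prior multiplies both the variance and the distance of the mean from
$4565$ by $(1-130.4/19^2)^{-1}=1.566$. The $B$ decay data alone therefore require
\begin{equation}
X\equiv\mkin-0.72\,(m-1093)=4578.2\pm14.3\,.
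\label{line}
\end{equation}
The number $1093$ is only a reference point on this line. The likelihood also
contains a broad factor that depends on $m$ alone, and we discard this
information.

Equation~(\ref{line}) can be tested. It predicts $\mkin=4578\pm15.4$ for a fit
that keeps only the charm prior. That fit was carried out in Ref.~\cite{BCG},
with the result $4579\pm16$. We adopt the corresponding value
\begin{equation}
X=4579\pm15\,.
\label{X}
\end{equation}
The later fit of Ref.~\cite{FG} adds the Belle and Belle~II $q^2$ moments. It
gives $4573\pm12$ and $1090\pm10$ with correlation $0.38$, from the priors
$4562\pm18$ and $1094\pm11$. The same steps lead to a slope of $0.74$ and
$X=4582\pm14$, in agreement with Eq.~(\ref{X}).

\begin{table}
\caption{\label{tab:run} Running couplings and charm mass for
$\alpha_s(M_Z)=0.1179$, with $\gamma_m=-d\ln\mc/d\ln\nu$.}
\begin{eqnarray*}
\begin{array}{c|c|c|c|c}
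\hline\hline
\nu/\text{GeV} & a^{(4)} & a^{(3)} & \mc(\nu)/\mc(4.2\GeV) & \gamma_m\\ \hline
1.275 & 0.12307 & 0.12352 & 1.3809 & 0.406\\
1.597 &         & 0.10613 &        &      \\
2     & 0.09586 & 0.09355 & 1.1854 & 0.281\\
2.898 &         & 0.07875 &        &      \\
3     & 0.08057 &         & 1.0712 & 0.221\\
4.2   & 0.07136 & 0.06829 & 1      & 0.189\\
\hline\hline
\end{array}
\end{eqnarray*}
\end{table}

As in Ref.~\cite{BCG}, we use $\alpha_s(M_Z)=0.1179\pm0.0010$, which corresponds
to $\alpha_s^{(4)}(4.557\GeV)=0.2182\pm0.0036$. The four-loop running and
three-loop decoupling formul\ae\ are~\cite{RunDec}
\begin{eqnarray}
\beta_0\ln\nu^2&=&\text{const}+1/a+c_1\ln a+c_2a+c_3a^2,\nn
\mc&\propto&a^{12/25}\big(1+1.0141a+1.3892a^2+1.091a^3\big),\nn
a^{(3)}&=&a\big(1+\tfrac{11}{72}a^2+0.718a^3\big).
\end{eqnarray}
Here $c_i=(1.54,0.6760,4.666)$ for four flavors and $(1.7778,1.3106,5.356)$ for
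three. In the last two lines $a=a^{(4)}$, and the decoupling is done at
$1.275$~GeV. The values needed are listed in Table~\ref{tab:run}.

Write $M=4200+\Delta M$. Equation~(\ref{ratio}) gives $\mc(M)=M/r$, so that
$\mc(4.2\GeV)=917.4\,(1+1.189\,\Delta M/4200)$, and
\begin{eqnarray}
m&=&1087.5+0.3078\,\Delta M\,,\nn
\mc(3\GeV)&=&982.8+0.2781\,\Delta M\,,\nn
\mcmc&=&1269.2+0.2549\,\Delta M\,.
\label{mcM}
\end{eqnarray}
Equations~(\ref{pole}), (\ref{Rev}) and (\ref{kin}) give
\begin{eqnarray}
\mkin&=&4200+K+1.114\,\Delta M\,,\nn
K&=&P(4.2\GeV)-T+\delta_c\,,
\label{Kdef}
\end{eqnarray}
where the slope is $1+\gamma$. Substituting Eqs.~(\ref{mcM}) and (\ref{Kdef})
into the definition of $X$, we find
\begin{equation}
0.892\,\Delta M=X-K-4204.0\,.
\label{solve}
\end{equation}
It remains to compute $K$.

\subsection{Renormalon Cancellation}

Both $P$ and $T$ contain the order $\lqcd$ renormalon. As stressed in
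Ref.~\cite{HM}, it cancels only if the two series are written in terms of the
same coupling at the same scale, and are truncated at the same order. Their
natural scales, $M$ and $2\mu$, are different, so we use two methods.

{\bf Method A} [fixed order]: Expand $T$ in $a=a(4.2\GeV)$, using
Eq.~(\ref{arun}) with $L=2\ln2.1$. Then
\begin{eqnarray}
K-\delta_c&=&\big[3.6765a+16.971a^2+85.99a^3\nn
&&\quad+(325.6-1.9235\,w_4)a^4\big]\GeV\nn
&=&251.1+79.1+27.4+(4.7-0.28\,s_3).\quad
\label{KA}
\end{eqnarray}

{\bf Method B} [RGE]: Evolve $P$ down to $2\mu$ with Eq.~(\ref{Rev}) and subtract
there, as was done at three loops in Ref.~\cite{REvolver}. Simpson's rule in
$\ln R$, with the entries of Table~\ref{tab:run}, gives
$228.7+56.8+12.7-3.2$ for the four orders of the integral. With $a=a(2\GeV)$,
\begin{eqnarray}
P(2\GeV)-T&=&\big[0.7432a+0.918a^2-2.79a^3\nn
&&\ -(9.2+1.9235\,w_4)a^4\big]\GeV.\quad
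\end{eqnarray}
Adding the two contributions,
\begin{equation}
K-\delta_c=298.2+64.8+10.4-(12.2+0.99\,s_3)\,.
\label{KB}
\end{equation}

The two methods differ by $47$, $33$ and $16$~MeV at one, two and three loops.
With the four-loop term the difference becomes $|1.1+0.71s_3|$~MeV. This is
$3.4$~MeV at the central value of Eq.~(\ref{s3est}), which was chosen without
reference to this comparison.

We take the average of the two four-loop results. For the error we combine three
contributions in quadrature: the variation with $s_3$ in the more sensitive
method ($10$~MeV), the error of $\delta_c$ ($2$~MeV), and $4$~MeV for higher
orders. The last is the size of the final term in Eq.~(\ref{KA}), and also of the
difference between the methods. This gives
\begin{equation}
K=358\pm11\MeV\,.
\label{K}
\end{equation}

\section{Results and Conclusions}

\begin{table}
\caption{\label{tab:results} $K$ and the charm mass in MeV. The columns give the
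loop order of the conversion to the kinetic scheme, with $X$ held fixed and
$\delta_c$ included from two loops on. The errors in the last column are those
from Eq.~(\ref{s3est}) only.}
\begin{eqnarray*}
\begin{array}{c|c|c|c|c|c}
\hline\hline
 & \text{Method} & 1 & 2 & 3 & 4\\ \hline
K & \text{A} & 251.1 & 328.2 & 355.6 & 359.4\mp2.8\\
K & \text{B} & 298.2 & 361.0 & 371.5 & 356.0\mp9.9\\
\mc(3\GeV) & \text{A} & 1021.4 & 997.4 & 988.8 & 987.6\pm0.9\\
\mc(3\GeV) & \text{B} & 1006.7 & 987.2 & 983.9 & 988.7\pm3.1\\
\hline\hline
\end{array}
\end{eqnarray*}
\end{table}

\begin{table*}
\caption{\label{tab:lin} Dependence of the $\msb$ charm mass on the inputs, and
the resulting errors, in MeV. Here $\Delta=X-K-4221$~MeV, $\Delta r=r-4.578$ and
$\Delta\alpha=(\alpha_s(M_Z)-0.1179)/0.001$.}
\begin{eqnarray*}
\begin{array}{c|r|c|c|c|c|c}
\hline\hline
 & \multicolumn{1}{c|}{\text{Linear formula}} & \ X\ & \ K\ & \ r\ &
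 \ \alpha_s\ & \text{Total}\\ \hline
\mc(4.2\GeV) & 922.4+0.291\,\Delta-252\,\Delta r-1.3\,\Delta\alpha
 & 4.4 & 3.2 & 2.0 & 1.3 & 5.9\\
\mc(3\GeV) & 988.1+0.312\,\Delta-270\,\Delta r+0.3\,\Delta\alpha
 & 4.7 & 3.4 & 2.2 & 0.3 & 6.2\\
\mcmc & 1274.1+0.286\,\Delta-247\,\Delta r+8.7\,\Delta\alpha
 & 4.3 & 3.1 & 2.0 & 8.7 & 10.4\\
\hline\hline
\end{array}
\end{eqnarray*}
\end{table*}

Table~\ref{tab:results} shows the charm mass order by order. Inserting
Eqs.~(\ref{X}) and (\ref{K}) into Eq.~(\ref{solve}) gives $\Delta M=19.1$~MeV,
and Eq.~(\ref{mcM}) then gives the values in Table~\ref{tab:lin}.

The dependence on $X$, $K$ and $r$ follows directly from the same equations.
Raising $\alpha_s(M_Z)$ by $0.001$ raises $\ln\lqcd^{(4)}$ by $0.0506$ and
$a^{(3)}(4.2\GeV)$ by $0.00107$. This increases $\ln[\mc(\nu)/\mc(4.2\GeV)]$ by
$0.0506\,[\gamma_m(\nu)-\gamma_m(4.2\GeV)]$ and $K$ by $8.0$~MeV, with the net
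effect of lowering $M$ by $4.8$~MeV. At $\nu=3$~GeV the smaller $M$ and the
faster running almost cancel. We hold $X$ fixed in this variation, because the
theory errors of the fit already include a change of $\alpha_s(m_b)$ by
$\pm0.018$~\cite{HFLAV}, five times its parametric error. Our result is
\begin{eqnarray}
\mc(3\GeV)&=&988.1\pm4.7_X\pm3.4_K\pm2.2_r\pm0.3_{\alpha_s}\nn
&=&988\pm6\MeV\,,
\label{final3}
\end{eqnarray}
or equivalently
\begin{equation}
\mcmc=1274\pm6\pm9_{\alpha_s}\MeV\,.
\label{final}
\end{equation}
These are masses in QCD without QED, as is the ratio in Eq.~(\ref{ratio}).

The result depends only weakly on the choices we have made:
\begin{itemize}
\item The fit of Ref.~\cite{FG} would raise Eq.~(\ref{final3}) by $1$~MeV.
\item Rounding of the published errors allows the slope in Eq.~(\ref{line}) to
vary by $\pm0.15$. This changes the central value by less than $0.1$~MeV, and the
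error by about $5\%$.
\item An independent calculation~\cite{HPQCD21} finds $r=4.586\pm0.012$ including
QED, which raises $r$ by just under $0.2\%$. It confirms Eq.~(\ref{ratio}). With
its larger error, our total error would be $6.6$ rather than $6.2$~MeV.
\item The estimate Eq.~(\ref{s3est}) is not essential. Method A at three loops,
with the $15$~MeV error of Ref.~\cite{FSS}, gives $989\pm7$~MeV.
\end{itemize}

A check that avoids the kinetic mass altogether is provided by the pole mass
difference used in Ref.~\cite{HM}. Equation~(\ref{Rev}) gives it to four
loops~\cite{HLP},
\begin{equation}
m_b-m_c=M-\mc+\int_{\mc}^M dR\,\gamma+\delta_c-\delta_c'\,,
\end{equation}
where $\mc=\mcmc$. The term $\delta_c'=\mc(0.1036a^2+1.786a^3)=6.2$~MeV, with
$a=a^{(4)}(\mc)$, is due to charm loops in the charm pole mass~\cite{MSR}.
Between $1.275$ and $4.2$~GeV the integral is $(331.0+91.3+23.1-6.8)$~MeV. Using
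Eq.~(\ref{mcM}), we find $m_b-m_c=3362.6\MeV+0.797\,\Delta M$. The two values in
Ref.~\cite{HM}, $3388\pm9$ and $3401\pm13$~MeV, then give
$\mc(3\GeV)=992\pm3$ and $996\pm5$~MeV, where only the errors of these inputs are
shown. Both are consistent with Eq.~(\ref{final3}). We do not include them in an
average, since they use overlapping data and depend on the $1/m_c$ expansion.

Equation~(\ref{final}) agrees with Eq.~(\ref{old}). The error is reduced from
$57$ to $10$~MeV if the contributions are added in quadrature, and from $71$ to
$18$~MeV if they are added linearly. For $\mc(4.2\GeV)$, the value
$873\pm41\pm57$~MeV of Ref.~\cite{HM} becomes $922\pm6$~MeV. Most of the gain
comes from the mass ratio, so our determination is not independent of lattice
QCD. Equation~(\ref{final3}) is more precise than the sum rule value of
Ref.~\cite{Chetyrkin17}. It does not match the lattice result of
Ref.~\cite{HPQCD25}, whose error is smaller by almost a factor of two, and with
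which it agrees at the level of one standard deviation.

The largest error in Eq.~(\ref{final3}) is that of $X$. It inherits the model of
theory errors and correlations used in Ref.~\cite{BCG}, and is not purely
statistical. Fits without such errors for the power corrections describe the full
data set poorly~\cite{BCG,FMPV}. New moment measurements, and the
$\alpha_s\lqcd^3/m_b^3$ corrections to the lepton energy and hadronic mass
moments, are therefore the most useful next steps. The second largest error is
dominated by the constants $x_{1,2}$ in Eq.~(\ref{s3}). They require only a
three-loop HQET calculation, which would complete the four-loop kinetic mass and
reduce the conversion error on $\mc(3\GeV)$ from $3.4$ to about $1.5$~MeV.

\end{document}
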